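\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,parskip}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ceil}[1]{\lceil #1 \rceil}
\newcommand*{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\supp}{supp}

\title{Interval colourings of pseudorandom biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An \emph{interval colouring} of a graph is a proper edge-colouring by positive integers under which every vertex sees a set of consecutive colours. Hansen conjectured in 1992 that every $(a,b)$-biregular bipartite graph has one. We prove the conjecture for expanders with large degrees and small codegrees whenever $\gcd(a,b)$ exceeds the second eigenvalue by a polylogarithmic factor. It follows that almost all $(a,b)$-biregular graphs are interval colourable if $a\leq b$, $b$ is large, and $\gcd(a,b)\geq \sqrt{b}\,(\log b)^{21}$. In particular, for every fixed ratio $b/a$ and all sufficiently large degrees, the conjecture holds for almost all graphs.
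\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{interval colouring} of a graph $G$ is a proper colouring of its edges by positive integers in which the colours at each vertex are consecutive, and $G$ is \emph{interval colourable} if it has such a colouring. The notion is due to Asratian and Kamalian~\cite{AK}, and it models timetables in which nobody is left idle between two appointments. Regular bipartite graphs are interval colourable by K\H{o}nig's theorem. So are complete bipartite graphs~\cite{K,H}: give colour $i+j$ to the edge joining the $i$th vertex of one part to the $j$th vertex of the other. A general bipartite graph, however, can be far from interval colourable. Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama, and Versteegen~\cite{AGHPPSTV} constructed $n$-vertex bipartite graphs for which every edge-decomposition into interval colourable graphs has $\Omega(\log n/\log\log n)$ parts.

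A bipartite graph is \emph{$(a,b)$-biregular} if the vertices of one part have degree $a$ and those of the other have degree $b$. Throughout, graphs are simple and $a\leq b$. This class contains both of the interval colourable families above, and it is the subject of a central problem of the area (see also~\cite{JT,STSF}).

\begin{conjecture}[Hansen~\cite{H}]\label{conj:H}
All biregular graphs are interval colourable.
\end{conjecture}

The conjecture holds for $a=2$~\cite{H,HLT}, and Casselgren and Toft~\cite{CT} proved it for $(a,b)=(3,6)$. There are also sufficient conditions which ask for a particular subgraph or factor, mostly for small degrees (see, for example, \cite{ACVW,P}, and \cite{CP} for a recent account). Outside the regular case, we know of no earlier result which applies to a typical biregular graph with large degrees.

We prove Conjecture~\ref{conj:H} for pseudorandom graphs whose two degrees have a large common divisor. Write $\lambda(G)$ for the second largest singular value of the biadjacency matrix of $G$, and $D(G)$ for the largest number of common neighbours of two distinct vertices. Logarithms are natural.

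\begin{theorem}\label{thm:main}
There is a constant $b_0$ such that the following holds. If $G$ is an $(a,b)$-biregular graph with $b\geq b_0$ and
\[
\gcd(a,b)\geq \big(\lambda(G)+\sqrt b\,\big)\big(D(G)+\log b\big)^{20},
\]
then $G$ has an interval colouring with fewer than $a+b$ colours.
\end{theorem}

There is no restriction on the number of vertices. When the ratio $b/a$ is fixed, the expansion required is mild: for large $b$, the theorem covers every $C_4$-free graph with $\lambda(G)\leq b/(\log b)^{21}$, whereas the trivial bound is $\lambda(G)\leq\sqrt{ab}$. Hanson and Loten~\cite{HL} showed that at least $a+b-\gcd(a,b)$ colours are always needed, so the number of colours is asymptotically optimal when $\gcd(a,b)=o(b)$.

Random biregular graphs have $\lambda(G)=O(\sqrt b)$, which leads to our second result.

\begin{theorem}\label{thm:random}
Let $b$ be sufficiently large and let $a\leq b$ satisfy $\gcd(a,b)\geq\sqrt b\,(\log b)^{21}$. Then a uniformly random $(a,b)$-biregular graph is interval colourable with probability tending to $1$ as the number of vertices tends to infinity.
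\end{theorem}

For instance, Theorem~\ref{thm:random} applies to $(a,b)=(pg,qg)$ for all fixed $p\leq q$ and all large $g$. It also applies to $(a,ka)$ for all large $a$ and all $k\leq a/(\log a)^{43}$. We stress that we do not settle Conjecture~\ref{conj:H}. In particular, our results say nothing about coprime degrees or about graphs with sparse cuts.

The proof imitates the colouring $i+j$, with vertex classes in place of vertices and blocks of consecutive colours in place of single colours. Degree errors are repaired by moving edges between neighbouring blocks. The difficulty is that the numbers of edges to be moved are dictated by the vertex partition, and they have to be positive. In Section~\ref{sec:colouring} we compute these numbers and show that the repair succeeds when they are large compared with the degree errors. In Section~\ref{sec:partition} we make them large by means of a biased random partition, and deduce both theorems.

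Our use of the local lemma and of factors in expanders to produce exactly regular pieces is in the spirit of work by Ferber and Jain~\cite{FJ} and by Ferber, Frederickson, Mao, Yepremyan, and Zhu~\cite{FFMYZ}. The idea of gaining a bias from square-root fluctuations in neighbourhoods is familiar from Shearer's bound on cuts in triangle-free graphs~\cite{Sh}.

\section{From a vertex partition to an interval colouring}\label{sec:colouring}

From now on $G$ is an $(a,b)$-biregular graph with parts $A$ and $B$, where the vertices of $A$ have degree $a$. Let $g=\gcd(a,b)$ and $\lambda=\lambda(G)$, and let $\rho=a/|B|=b/|A|$ be the density of $G$. We write $d(v,S)$ for the number of neighbours of $v$ in $S$, and $f(S)=\sum_{v\in S}f(v)$ for a real function $f$ on the vertices. The expander mixing lemma states that
\begin{equation}\label{eq:mixing}
\big|e(S,T)-\rho|S||T|\big|\leq\lambda\sqrt{|S||T|}\qquad\text{for all } S\subseteq A,\ T\subseteq B.
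\end{equation}

Given an integer $M\geq 2$, put $P=aM/g$ and $Q=bM/g$. A \emph{layout} of period $M$ consists of
\begin{itemize}
\item positive integers $\tau_0<\tau_1<\dotsb$ with $\tau_{k+M}=\tau_k+g$ for all $k$;
\item positive integers $\nu_0,\nu_1,\dotsc$ with $\nu_{k+M}=\nu_k$ for all $k$; and
\item partitions $A=A_0\cup\dots\cup A_{Q-1}$ and $B=B_0\cup\dots\cup B_{P-1}$ into \emph{classes} with $|A_i|=\nu_i$ and $|B_j|=\nu_j$.
\end{itemize}
Note that $\tau_{k+P}=\tau_k+a$ and $\tau_{k+Q}=\tau_k+b$. We write $A_{<i}=A_0\cup\dots\cup A_{i-1}$ and define $B_{<j}$ similarly. The plan is that $\tau_k$ will be the smallest colour at every vertex of $A_k$ and of $B_k$.

\begin{observation}\label{obs:konig}
Fix a layout. Suppose that $G$ has an edge-decomposition into graphs $G_0,G_1,\dotsc$ such that each $x\in A_i$ has degree $\tau_{k+1}-\tau_k$ in $G_k$ for $i\leq k<i+P$, and each $y\in B_j$ has degree $\tau_{k+1}-\tau_k$ in $G_k$ for $j\leq k<j+Q$. Then $G$ has an interval colouring with fewer than $a+b$ colours.
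\end{observation}

\begin{proof}
The listed degrees account for all the edges at each vertex, so $G_k$ is $(\tau_{k+1}-\tau_k)$-regular apart from isolated vertices. By K\H{o}nig's theorem we can properly colour it with the integers in $[\tau_k,\tau_{k+1})$. The colours at $x\in A_i$ are then the integers in $[\tau_i,\tau_i+a)$, and those at $y\in B_j$ are the integers in $[\tau_j,\tau_j+b)$. At most $\tau_{P+Q-1}-\tau_0<a+b$ colours are used.
\end{proof}

To obtain exact degrees we will use the following standard consequence of expansion.

\begin{lemma}\label{lem:factor}
Let $w>0$ satisfy $\lambda\leq w/100$. Let $H$ be a subgraph of $G$ with parts $U\subseteq A$ and $W\subseteq B$ and minimum degree at least $0.95w$, where $\rho|U|,\rho|W|\leq1.01w$. Let $0<\varphi\leq w/100$, and let $f\colon U\cup W\to[\varphi,2\varphi]$ be integer-valued with $f(U)=f(W)$. Then $H$ has a spanning subgraph in which every vertex $v$ has degree $f(v)$.
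\end{lemma}

\begin{proof}
If not, then by the max-flow min-cut theorem there are $S\subseteq U$ and $T\subseteq W$ with $f(S)>f(W\setminus T)+e_H(S,T)$. This is equivalent to $f(T)>f(U\setminus S)+e_H(S,T)$, so by symmetry we may assume that $|S|\leq|T|$. Let $T'=W\setminus T$. Since $f(T')<f(S)$, we have $|T'|\leq 2|S|\leq2|T|$, and hence $|T'|\leq 2|W|/3$. By~\eqref{eq:mixing},
\[
e_H(S,T')\leq \big(\tfrac23\cdot1.01w+\sqrt2\lambda\big)|S|\leq0.7w|S|.
\]
Thus $e_H(S,T)\geq0.25w|S|\geq f(S)$, a contradiction.
\end{proof}

Most edges between $A_i$ and $B_j$ will be placed in $G_{i+j}$. If all of them were, then the cumulative errors in the degrees would be the \emph{surpluses}
\begin{align*}
\sur_j(x)&=d(x,B_{<j})-(\tau_{i+j}-\tau_i) &&(x\in A_i,\ 0\leq j\leq P),\\
\sur_i(y)&=d(y,A_{<i})-(\tau_{i+j}-\tau_j) &&(y\in B_j,\ 0\leq i\leq Q).
\end{align*}
To keep track of their totals, let $U_m(z)=\sum_{l<m}\nu_l(z-\tau_l)$, and for $0\leq i\leq Q$ and $0\leq j\leq P$ define
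\[
\Psi_{i,j}(z)=e(A_{<i},B_{<j})+U_{i+j}(z)-U_i(z)-U_j(z).
\]
Call $(i,j)$ \emph{inner} if $0<i<Q$ and $0<j<P$. If $(i,j)$ is not inner, then $\Psi_{i,j}$ vanishes identically. This is clear when $i=0$ or $j=0$. When $i=Q$ it follows from $U_{Q+j}(z)-U_Q(z)-U_j(z)=-b|B_{<j}|$, and the case $j=P$ is symmetric.

Put $\Psi^+_{i,j}=\Psi_{i,j}(\tau_{i+j-1})$ and $\Psi^-_{i,j}=\Psi_{i,j}(\tau_{i+j})$ for inner $(i,j)$, and put $\Psi^\pm_{i,j}=0$ otherwise. Since $U_{m+1}(\tau_m)=U_m(\tau_m)$, we have
\[
\Psi_{i+1,j}(\tau_{i+j})-\Psi_{i,j}(\tau_{i+j})=e(A_i,B_{<j})-\nu_i(\tau_{i+j}-\tau_i).
\]
This identity and its mirror image give
\begin{equation}\label{eq:totals}
\Psi^+_{i+1,j}-\Psi^-_{i,j}=\sum_{x\in A_i}\sur_j(x)
\qquad\text{and}\qquad
\Psi^+_{i,j+1}-\Psi^-_{i,j}=\sum_{y\in B_j}\sur_i(y).
\end{equation}
The integers $\Psi^\pm_{i,j}$ are the numbers of edges that we will move.

\begin{lemma}\label{lem:transfer}
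Fix a layout and some $w>0$. Suppose that for each inner pair $(i,j)$ there is a number $\varphi_{i,j}\in[100,w/100]$, and that the following hold.
\begin{enumerate}[label=(\alph*), font=\textup]
\item\label{it:blocks} We have $\lambda\leq w/100$ and $\rho\nu_k\leq1.01w$ for all $k$, and every vertex has at least $0.99w$ neighbours in each class of the opposite part.
\item\label{it:slack} For all inner $(i,j)$ and all $k$, both $\Psi^+_{i,j}/\nu_k$ and $\Psi^-_{i,j}/\nu_k$ lie in $[0.9\varphi_{i,j},1.1\varphi_{i,j}]$.
\item\label{it:osc} For all inner $(i,j)$, the function $d(\cdot,B_{<j})$ varies by at most $\varphi_{i,j}/10$ on each class of $A$, and $d(\cdot,A_{<i})$ varies by at most $\varphi_{i,j}/10$ on each class of $B$.
\end{enumerate}
Then $G$ has an interval colouring with fewer than $a+b$ colours.
\end{lemma}

\begin{proof}
For inner $(i,j)$ we will find graphs $F_{i,j}\subseteq G[A_{i-1},B_{j-1}]$ and $R_{i,j}\subseteq G[A_i,B_j]$, all pairwise edge-disjoint, such that
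\begin{align}
d_{F_{i+1,j}}(x)-d_{R_{i,j}}(x)&=\sur_j(x) &&(0\leq i<Q,\ 0\leq j\leq P,\ x\in A_i),\label{eq:A}\\
d_{F_{i,j+1}}(y)-d_{R_{i,j}}(y)&=\sur_i(y) &&(0\leq i\leq Q,\ 0\leq j<P,\ y\in B_j).\label{eq:B}
\end{align}
Here $F_{i,j}$ and $R_{i,j}$ are empty when $(i,j)$ is not inner.

We first prescribe the degrees of these graphs. For $j\in\{0,P\}$ both sides of~\eqref{eq:A} vanish, so fix $0<j<P$ and a class $A_i$. If $i=0$, then~\eqref{eq:A} determines the degrees of $F_{1,j}$ on $A_0$. If $i=Q-1$, then it determines the degrees of $R_{Q-1,j}$ on $A_{Q-1}$. Otherwise, choose the degrees of $R_{i,j}$ on $A_i$ to be integers which sum to $\Psi^-_{i,j}$ and differ by at most one, and let~\eqref{eq:A} determine the degrees of $F_{i+1,j}$ on $A_i$. Prescribe the degrees on $B$ in the same way, using~\eqref{eq:B}.

By~\eqref{eq:totals}, the prescribed degrees of $F_{i,j}$ sum to $\Psi^+_{i,j}$ on each of its two sides, and those of $R_{i,j}$ sum to $\Psi^-_{i,j}$ on each side. By~\ref{it:osc}, each prescribed degree of $F_{i,j}$ or $R_{i,j}$ is within $1+\varphi_{i,j}/10$ of the average over its class. So by~\ref{it:slack} it lies in $[0.79\varphi_{i,j},1.21\varphi_{i,j}]$. Lemma~\ref{lem:factor} with $\varphi=0.75\varphi_{i,j}$ therefore provides the graphs $R_{i,j}$. After their edges are deleted, each $G[A_i,B_j]$ still has minimum degree at least $0.97w$, so the same lemma provides the graphs $F_{i,j}$ among the remaining edges.

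Now place an edge between $A_i$ and $B_j$ in $G_{i+j+1}$ if it lies in $F_{i+1,j+1}$, in $G_{i+j-1}$ if it lies in $R_{i,j}$, and in $G_{i+j}$ otherwise. For $x\in A_i$ and $0\leq j\leq P$, the number of edges at $x$ in $\bigcup_{k<i+j}G_k$ is
\[
d(x,B_{<j})-d_{F_{i+1,j}}(x)+d_{R_{i,j}}(x)=\tau_{i+j}-\tau_i
\]
by~\eqref{eq:A}. Taking differences, $x$ has degree $\tau_{k+1}-\tau_k$ in $G_k$ for $i\leq k<i+P$. The vertices of $B$ are dealt with by~\eqref{eq:B}, and Observation~\ref{obs:konig} completes the proof.
\end{proof}

\section{Constructing the partition}\label{sec:partition}

In this section $G$ satisfies the hypothesis of Theorem~\ref{thm:main} and $b$ is large. All implicit constants are absolute. Let
\[
L=\floor{D(G)+\log b},\qquad M=2L^9,\qquad w=\frac gM,\qquad \eps=\frac{L^2}{\sqrt{bw}}.
\]
Then $L\geq\max\{D(G),\log b\}$, $a=Pw$, $b=Qw$, and $M\leq P\leq Q$. Put $\nu=|A|/Q=|B|/P$, so that $\rho=w/\nu$. The numbers $w$ and $\nu$ need not be integers. Counting the paths of length two from a vertex of $B$ shows that $|B|\geq b(a-1)/L$. Together with the hypothesis and $g\leq b$, this gives
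\begin{equation}\label{eq:par}
w\geq L^{10}(\lambda+\sqrt b),\qquad \sqrt b\geq L^{20},\qquad \nu\geq\frac{bw}{2L}.
\end{equation}
We will use the following consequences freely:
\[
\eps b\leq\sqrt w,\qquad \eps Q\leq1,\qquad \frac1b\leq\eps\leq\frac1w,\qquad \eps^2\nu\geq\frac{L^3}{2},\qquad Qb\leq\nu.
\]

Since $a|A|=b|B|$, the number $M\nu=g|A|/b$ is an integer. We may therefore fix an $M$-periodic sequence of integers $\nu_k$ with average $\nu$ such that $\nu_0=\nu_{M-1}=\floor\nu$ and $|\nu_k-\nu|\leq2$ for all $k$.

All our random choices are made through the next lemma, which rounds a fractional partition to one with exactly prescribed class sizes. For a function $f$ on $V\times S$, let $\supp f$ be the set of $v\in V$ for which $f(v,\cdot)$ is not identically zero.

\begin{lemma}\label{lem:round}
Let $V$ be a subset of $A$ or of $B$, let $S$ be a set of size at most $b$, and for each $v\in V$ let $\pi_v$ be a probability distribution on $S$. Let $n_s\geq\nu/2$, for $s\in S$, be integers with sum $|V|$ such that $|n_s-\sum_v\pi_v(s)|\leq\eps\nu/10$. Let $\mathcal F$ be a family of functions $V\times S\to[-1,1]$ such that each $v$ lies in at most $b^4$ of their supports. Then there is a map $\sigma\colon V\to S$ with $|\sigma^{-1}(s)|=n_s$ for all $s$ such that, for all $f\in\mathcal F$,
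\[
\sum_v f(v,\sigma(v))=\sum_{v,s}\pi_v(s)f(v,s)+O\big(L+L\sqrt{\mu_f}+\eps|\supp f|\big),
\]
where $\mu_f=\sum_{v,s}\pi_v(s)|f(v,s)|$.
\end{lemma}

\begin{proof}
Independently for each $v$, declare $v$ \emph{spare} with probability $\eps$, and otherwise sample $\sigma(v)$ from $\pi_v$. For $f\in\mathcal F$, let $X_f$ be the sum of $f(v,\sigma(v))$ over the non-spare $v\in\supp f$, and let $Y_f$ count the spare vertices in $\supp f$. For $s\in S$, let $N_s$ count the non-spare $v\in V$ with $\sigma(v)=s$. Each of these is a sum of independent terms in $[-1,1]$ indexed by a set of vertices. Cut every sum with more than $b^8$ terms into pieces with between $b^8/2$ and $b^8$ terms, and regard every other sum as a single piece.

Consider a piece whose terms have total expected absolute value $\mu$. By Bernstein's inequality there is an absolute constant $C$ such that the piece deviates from its mean by more than $C(L+\sqrt{L\mu})$ with probability at most $b^{-20}$. Each piece shares a vertex with at most $3b^{12}$ others, so by the Lov\'asz local lemma there is an outcome with no such deviation. In this outcome, each of our sums, having $m$ terms of total expected absolute value $\mu$, is within $O(L+\sqrt{L\mu}+m/b^3)$ of its mean.

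In particular, $Y_f=O(L+\eps|\supp f|)$. Moreover, as $|V|\leq b\nu$ and $\eps^2n_s\geq L^3/4$,
\[
N_s\leq(1-\eps)(1+\eps/5)n_s+O\big(\sqrt{Ln_s}+\nu/b^2\big)\leq n_s.
\]
We can therefore define $\sigma$ on the spare vertices so that $|\sigma^{-1}(s)|=n_s$ for all $s$. The sum $\sum_vf(v,\sigma(v))$ differs from $X_f$ by at most $Y_f$, and the mean of $X_f$ differs from $\sum_{v,s}\pi_v(s)f(v,s)$ by at most $\eps|\supp f|$. The estimate follows.
\end{proof}

For $f\colon A\to\mathbb R$ and $f'\colon B\to\mathbb R$ let
\[
Z(f,f')=\sum_{x\in A}\sum_{y\in B}\big(\mathbf 1_{xy\in E(G)}-\rho\big)f(x)f'(y).
\]
Inside $Z$ we identify sets and single vertices with their indicator functions, so that $Z(S,T)=e(S,T)-\rho|S||T|$. By biregularity, $Z$ vanishes when either argument is constant. For $0<i<Q$ define
\[
\ell_i=\min\{i,Q-i\},\quad \kappa_i=\min\{\ell_i-1,\ceil{L^4\sqrt Q}\},\quad
\beta_i=\frac{\kappa_i\sqrt w}{L^2},\quad \eta_i=L\sqrt{w\ell_i}.
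\]
For $0<j<P$ define $\ell'_j$, $\kappa'_j$, $\beta'_j$, and $\eta'_j$ in the same way, with $P$ in place of $Q$. One should think of $\eta_i$ as the noise in the degrees into $A_{<i}$, and of $\beta_i$ as the bias that we create.

\begin{lemma}\label{lem:partition}
There are partitions $A=A_0\cup\dots\cup A_{Q-1}$ and $B=B_0\cup\dots\cup B_{P-1}$ with $|A_i|=\nu_i$ and $|B_j|=\nu_j$ satisfying the following.
\begin{enumerate}[label=(\roman*), font=\textup]
\item\label{it:deg} Every vertex has $w+O(L\sqrt w)$ neighbours in each class of the opposite part.
\item\label{it:var} For inner $(i,j)$, the function $d(\cdot,A_{<i})$ varies by $O(\eta_i)$ on each class of $B$, and $d(\cdot,B_{<j})$ varies by $O(\eta'_j)$ on each class of $A$.
\item\label{it:bias} For inner $(i,j)$,
\[
\beta_i+\beta'_j-O(\eta_i+\eta'_j)\leq \frac{Z(A_{<i},B_{<j})}{\nu}\leq O(L^9\sqrt b).
\]
\end{enumerate}
\end{lemma}

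We begin by choosing the first and last classes of each part. Every other vertex then compares its numbers of neighbours in the first and last classes of the opposite part, and leans towards an early class if the former is larger. Because codegrees are small, these preferences nearly cancel over the neighbourhood of most vertices, which gives~\ref{it:var}. They do not cancel around a vertex $v$ of a first or last class, since $v$ pushes all of its neighbours in the same direction. This is the source of the bias in~\ref{it:bias}.

\begin{proof}
The first and last classes will be encoded by a function $h$, and the preferences by a function $t$.

\begin{claim}\label{cl:ends}
There are functions $h\colon V(G)\to\{-1,0,1\}$ and $t\colon V(G)\to[-1,1]$ with the following properties. On each of $A$ and $B$, the function $h$ takes each of the values $\pm1$ exactly $\floor\nu$ times. The function $t$ vanishes on $X=\{v:h(v)\neq0\}$. Every vertex has $w+O(L\sqrt w)$ neighbours in each of $h^{-1}(1)$ and $h^{-1}(-1)$. Finally,
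\begin{gather}
t(N(v))=\frac{d(v)-2w}{L^2\sqrt w}\,h(v)+O\big(L\sqrt{d(v)}\big)\quad\text{for all }v\in V(G),\label{eq:tN}\\
t(A),\,t(B)=O(\eps\nu/L),\qquad\text{and}\qquad Z(t|_A,t|_B)\geq0.\label{eq:tsum}
\end{gather}
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:round} to $A$, selecting each vertex with probability $2/Q$, and to $B$, selecting each vertex with probability $2/P$. In both cases use the functions which count the selected neighbours of a vertex. We obtain a set $X$ with $|X\cap A|=|X\cap B|=2\floor\nu$ such that
\begin{equation}\label{eq:X}
d(v,X)=2w+O(L\sqrt w)\leq 3w\qquad\text{for all }v\in V(G).
\end{equation}
Put $h=0$ outside $X$. To define $h$ on $X\cap B$, apply Lemma~\ref{lem:round} with $S=\{-1,1\}$, uniform distributions, $n_{\pm1}=\floor\nu$, and the following three kinds of function.

First, for $x\in A$ take $f(y,s)=s\mathbf 1_{y\in N(x)}$. This gives $h(N(x))=O(L\sqrt w)$.

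Second, for $v\in B$ and $y\in (X\cap B)\setminus\{v\}$, let $c(v,y)\leq L$ be the number of common neighbours of $v$ and $y$ outside $X$, and put $c(v,v)=0$. Take $f(y,s)=s\,c(v,y)/L$. By~\eqref{eq:X} its support has size at most $3d(v)w$, and each $y$ lies in at most $b^2$ of these supports. Since $\eps d(v)w\leq L^2\sqrt{d(v)w}$, we obtain
\begin{align*}
\sum_{x\in N(v)\setminus X}h(N(x))&=\big(d(v)-d(v,X)\big)h(v)+\sum_{y\in X\cap B}c(v,y)h(y)\\
&=(d(v)-2w)h(v)+O\big(L^3\sqrt{d(v)w}\big).
\end{align*}

Third, take $f(y,s)=s(2w-d(y,X))/(CL\sqrt w)$, with $C$ the constant in~\eqref{eq:X}. As $h(B)=0$ and $L\sqrt\nu\leq\eps\nu$, this gives
\[
\sum_{x\in A\setminus X}h(N(x))=\sum_{y\in X\cap B}h(y)\big(2w-d(y,X)\big)=O(L\sqrt w\,\eps\nu).
\]

Define $h$ on $X\cap A$ in the same way, with the two parts exchanged. The estimate $h(N(v))=O(L\sqrt w)$ and~\eqref{eq:X} give the required numbers of neighbours in $h^{-1}(\pm1)$. Let $t(v)=h(N(v))/(L^2\sqrt w)$ for $v\notin X$, and let $t=0$ on $X$. Then $|t|=O(1/L)\leq1$, and the last two displays give~\eqref{eq:tN} and the first part of~\eqref{eq:tsum}.

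Finally, negating $h$ on $A$ negates $t$ on $B$, leaves $t$ unchanged on $A$, and preserves all the properties obtained so far. We may therefore assume that $Z(t|_A,t|_B)\geq0$.
\end{proof}

Let $A_0$ and $B_0$ consist of the vertices of $A$ and $B$ with $h=1$, and let $A_{Q-1}$ and $B_{P-1}$ consist of those with $h=-1$. These classes have the required sizes. Let $m=\ceil{L^4\sqrt Q}$, noting that $2m\leq Q-2$ because $Q\geq 2L^9$. For $1\leq s\leq Q-2$, let $\chi_s=1$ for the first $m$ values of $s$, let $\chi_s=-1$ for the last $m$ values, and let $\chi_s=0$ otherwise. Give each $x\in A\setminus X$ the distribution
\[
\pi_x(s)=\frac{1+\chi_st(x)}{Q-2}\qquad(1\leq s\leq Q-2).
\]
By~\eqref{eq:tN}, \eqref{eq:tsum}, and~\eqref{eq:X}, for all $s$ and all $y\in B$ we have
\begin{equation}\label{eq:frac}
\Big|\nu_s-\sum_{x\in A\setminus X}\pi_x(s)\Big|\leq\frac{\eps\nu}{10}
\qquad\text{and}\qquad
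\sum_{x\in N(y)\setminus X}\pi_x(s)=w+O(L\sqrt w).
\end{equation}
For $0<i<Q$, let $\alpha_i\colon A\to[0,1]$ be the fractional version of $A_{<i}$: it equals $1$ on $A_0$, $0$ on $A_{Q-1}$, and $\sum_{s<i}\pi_x(s)$ at each $x\in A\setminus X$. Define $\pi_y$ for $y\in B\setminus X$, and $\alpha'_j\colon B\to[0,1]$ for $0<j<P$, in the same way with $P$ in place of $Q$. The analogue of~\eqref{eq:frac} holds for these distributions.

\begin{claim}\label{cl:frac}
For all inner $(i,j)$, all $x\in A$, and all $y\in B$, we have
\[
Z(\alpha_i,y)=\beta_ih(y)+O(\eta_i),\qquad Z(x,\alpha'_j)=\beta'_jh(x)+O(\eta'_j),
\]
and $\beta_i+\beta'_j-O(\eta_i+\eta'_j)\leq Z(\alpha_i,\alpha'_j)/\nu\leq O(L^9\sqrt b)$.
\end{claim}

\begin{proof}
Since $\sum_{s<i}\chi_s=\kappa_i$, we can write $\alpha_i=c_i+\gamma_i+\delta_i$. Here $c_i=(i-1)/(Q-2)$ is constant, $\delta_i=\kappa_it|_A/(Q-2)$, and $\gamma_i$ equals $1-c_i$ on $A_0$, $-c_i$ on $A_{Q-1}$, and $0$ elsewhere. Decompose $\alpha'_j=c'_j+\gamma'_j+\delta'_j$ likewise.

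Each $y\in B$ has $w+O(L\sqrt w)$ neighbours in each of $A_0$ and $A_{Q-1}$, while $\rho\floor\nu=w+O(1)$. Also $b-2w=(Q-2)w$ and $\rho\,t(A)=O(\eps w)=O(1)$. Using~\eqref{eq:tN}, we get
\begin{equation}\label{eq:parts}
Z(\gamma_i,y)=O(L\sqrt w)\qquad\text{and}\qquad Z(\delta_i,y)=\beta_ih(y)+O\big(L\kappa_i\sqrt{w/Q}\big).
\end{equation}
The last error term is $O(\eta_i)$ because $\kappa_i\leq\ell_i\leq Q$, and it is $O(L^5\sqrt w)$ because $\kappa_i\leq 2L^4\sqrt Q$. This proves the first estimate, and the second is symmetric.

For the third, we expand
\[
Z(\alpha_i,\alpha'_j)=Z(\gamma_i,\gamma'_j)+Z(\delta_i,\gamma'_j)+Z(\gamma_i,\delta'_j)+Z(\delta_i,\delta'_j).
\]
We have $\sum_y|\gamma'_j(y)|=\sum_y\gamma'_j(y)h(y)=\floor\nu$. So by~\eqref{eq:parts} the first term is $O(\nu L\sqrt w)$ and the second is $\nu\beta_i+O(\nu\eta_i)$. Symmetrically, the third is $\nu\beta'_j+O(\nu\eta'_j)$. The fourth is non-negative by~\eqref{eq:tsum}. Since $h$ vanishes on the support of $\delta'_j$, it is also at most
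\[
O(L^5\sqrt w)\sum_y|\delta'_j(y)|=O(L^5\sqrt w\,\kappa'_j\nu)=O(\nu L^9\sqrt b).
\]
As $\beta_i$, $\beta'_j$, $\eta_i$, and $\eta'_j$ are all $O(L^2\sqrt b)$, the claim follows.
\end{proof}

It remains to round the two fractional partitions, one after the other. By~\eqref{eq:frac} we may apply Lemma~\ref{lem:round} to $B\setminus X$, with the distributions $\pi_y$ and with $n_s=\nu_s$, to obtain $B_1,\dots,B_{P-2}$. We again use three kinds of function, and each vertex lies in at most $3b^2$ of their supports.

First, for $x\in A$ and $1\leq j\leq P-2$, take $f(y,s)=\mathbf 1_{y\in N(x)}\mathbf 1_{s=j}$. By~\eqref{eq:frac} this gives $d(x,B_j)=w+O(L\sqrt w)$.

Second, for $x\in A$ and $0<j<P$, take $f(y,s)=\mathbf 1_{y\in N(x)}\mathbf 1_{s<j}$ if $j\leq P/2$, and $f(y,s)=\mathbf 1_{y\in N(x)}\mathbf 1_{s\geq j}$ otherwise. Here $\mu_f=O(w\ell'_j)$, so $d(x,B_{<j})=\alpha'_j(N(x))+O(\eta'_j)$. By~\eqref{eq:frac}, the numbers $\rho|B_{<j}|$ and $\rho\alpha'_j(B)$ differ by at most $\rho P\eps\nu=\eps a\leq\sqrt w$. Claim~\ref{cl:frac} now yields
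\begin{equation}\label{eq:roundB}
Z(x,B_{<j})=\beta'_jh(x)+O(\eta'_j).
\end{equation}

Third, for inner $(i,j)$, take $f(y,s)=\mathbf 1_{s<j}Z(\alpha_i,y)/(C\eta_i)$. Since $h(y)=0$ for $y\notin X$, Claim~\ref{cl:frac} shows that $|f|\leq1$ for a suitable absolute constant $C$. Hence
\[
Z(\alpha_i,B_{<j})-Z(\alpha_i,\alpha'_j)=O\big(\eta_i(L\sqrt{P\nu}+\eps P\nu)\big)=O(\nu\eta_i).
\]

Now round $A\setminus X$ in the same manner, except that the functions of the third kind are $f(x,s)=\mathbf 1_{s<i}Z(x,B_{<j})/(C\eta'_j)$. These are bounded by $1$ for a suitable $C$, by~\eqref{eq:roundB}. We obtain $A_1,\dots,A_{Q-2}$ such that every $y\in B$ has $w+O(L\sqrt w)$ neighbours in each of them, and
\[
Z(A_{<i},y)=\beta_ih(y)+O(\eta_i),\qquad Z(A_{<i},B_{<j})=Z(\alpha_i,B_{<j})+O(\nu\eta'_j).
\]
Together with Claim~\ref{cl:ends}, the degree estimates give~\ref{it:deg}. The estimates for $Z(x,B_{<j})$ and $Z(A_{<i},y)$ give~\ref{it:var}, because $h$ is constant on every class. Finally, $Z(A_{<i},B_{<j})$ is within $O(\nu(\eta_i+\eta'_j))$ of $Z(\alpha_i,\alpha'_j)$, so~\ref{it:bias} follows from Claim~\ref{cl:frac}.
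\end{proof}

The bias in Lemma~\ref{lem:partition} beats the noise unless $i$ and $j$ are both within $M$ of an end of their ranges. We deal with those pairs through the choice of the $\tau_k$, by making one gap in each period longer and its two neighbours shorter.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the partitions given by Lemma~\ref{lem:partition}. Let $K=\ceil{L^2\sqrt g}$, and let $\omega(k)$ be $0$ if $M$ divides $k$ and $1$ otherwise. Define
\[
\tau_k=\floor{kw}+K\big(\omega(k+1)-\omega(k)\big)\qquad(k\geq0).
\]
We have $\tau_0=K>0$, the sequence increases since $w>2K+1$, and $\tau_{k+M}=\tau_k+g$ since $Mw=g$. So we have a layout of period $M$, and we will verify the conditions of Lemma~\ref{lem:transfer}. Condition~\ref{it:blocks} follows from~\eqref{eq:par} and Lemma~\ref{lem:partition}\ref{it:deg}.

Let $(i,j)$ be inner and let $z\in\{\tau_{i+j-1},\tau_{i+j}\}$. By definition,
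\[
\Psi_{i,j}(z)=Z(A_{<i},B_{<j})+\rho|A_{<i}||B_{<j}|+\sum_{l<j}\big(\nu_{i+l}(z-\tau_{i+l})-\nu_l(z-\tau_l)\big).
\]
Replacing every class size by $\nu$ in the last two terms changes them by $O(Qb)=O(\nu)$. Therefore
\[
\frac{\Psi^\pm_{i,j}}{\nu}=\frac{Z(A_{<i},B_{<j})}{\nu}+\sum_{l<j}(iw-\tau_{i+l}+\tau_l)+O(1).
\]
The fractional part of $kw$ has period $M$ in $k$, so the fractional parts contribute $O(M)$ to this sum, while the terms involving $\omega$ telescope. Thus $\Psi^\pm_{i,j}/\nu=\varphi_{i,j}+O(M)$, where
\[
\varphi_{i,j}\coloneqq\frac{Z(A_{<i},B_{<j})}{\nu}+K\big(\omega(i)+\omega(j)-\omega(i+j)\big).
\]
The coefficient of $K$ here is always non-negative, and it is at least $1$ if $M$ divides neither $i$ nor $j$.

Let $\eta=\max\{\eta_i,\eta'_j\}$. We claim that $\varphi_{i,j}\geq L\eta/2$. Suppose first that $\ell_i,\ell'_j<M$. As $M$ divides $P$ and $Q$, it then divides neither $i$ nor $j$. Moreover, $K\geq L^2\sqrt{wM}\geq L\eta$. Suppose next that $\ell_i\geq\max\{M,\ell'_j\}$. Then $\kappa_i\geq L^4\sqrt{\ell_i}$, so $\beta_i\geq L\eta_i=L\eta$. In the remaining case $\ell'_j\geq\max\{M,\ell_i\}$, and similarly $\beta'_j\geq L\eta$. In all three cases Lemma~\ref{lem:partition}\ref{it:bias} gives
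\[
\varphi_{i,j}\geq L\eta-O(\eta)\geq L\eta/2,
\]
as claimed.

On the other hand, $\varphi_{i,j}=O(L^9\sqrt b)$ by Lemma~\ref{lem:partition}\ref{it:bias}, and so $\varphi_{i,j}\leq w/100$ by~\eqref{eq:par}. Since $\eta\geq\sqrt w\geq M$, we have $\varphi_{i,j}\geq100$ and $\Psi^\pm_{i,j}/\nu_k=(1+O(1/L))\varphi_{i,j}$ for all $k$, which gives~\ref{it:slack}. By Lemma~\ref{lem:partition}\ref{it:var}, the variations in~\ref{it:osc} are $O(\eta)=O(\varphi_{i,j}/L)$, so that condition holds too. Lemma~\ref{lem:transfer} now provides the colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Brito, Dumitriu, and Harris~\cite{BDH} proved that, for fixed $a,b\geq3$, a uniformly random $(a,b)$-biregular graph $G$ on $n$ vertices has $\lambda(G)\leq\sqrt{a-1}+\sqrt{b-1}+o(1)$ with probability $1-o(1)$ as $n\to\infty$. In the configuration model the expected number of copies of $K_{2,3}$ is $O_{a,b}(1/n)$, and the outcome is simple with probability bounded away from zero. Hence, with probability $1-o(1)$, we have $\lambda(G)\leq2\sqrt b$ and $D(G)\leq2$. For large $b$ we have $3\sqrt b\,(2+\log b)^{20}\leq\sqrt b\,(\log b)^{21}$, so Theorem~\ref{thm:main} applies.
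\end{proof}

\section{Concluding remarks}

We have verified Conjecture~\ref{conj:H} for pseudorandom graphs under an arithmetic condition on the degrees. We have not tried to optimise the exponents $20$ and $21$. Some condition on $\gcd(a,b)$ is, however, inherent in our method, as the following standard count shows.

\begin{observation}
In an interval colouring of an $(a,b)$-biregular graph, let $n_r$ be the number of vertices of $B$ whose smallest colour is congruent to $r$ modulo $a$. Then $n_r$ depends only on $r$ modulo $\gcd(a,b)$.
\end{observation}

\begin{proof}
Each residue modulo $a$ appears on exactly $|A|$ edges. Counting from $B$, the number of edges with residue $r$ minus the number with residue $r-1$ is $n_r-n_{r-b}$. Hence $n_r=n_{r-b}$ for all $r$.
\end{proof}

Thus for coprime degrees every residue modulo $a$ must begin an interval, and there can be no analogue of our periodic layouts with long blocks of colours. Nevertheless, we expect that Theorem~\ref{thm:random} needs no arithmetic assumption.

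\begin{conjecture}
For all $a\leq b$, almost all $(a,b)$-biregular graphs are interval colourable.
\end{conjecture}

Expansion entered our proof only through Lemma~\ref{lem:factor}. It would be interesting to dispense with it, even for a single ratio.

\begin{question}
Is every $C_4$-free $(a,2a)$-biregular graph interval colourable when $a$ is sufficiently large?
\end{question}

\end{document}
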